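# Stokes operators as limits of monodromy words in arbitrary Poincaré rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k+1$ Fuchsian points of an $n\times n$ linear system merge into a nonresonant irregular point of Poincaré rank $k$. For $k=1$, Glutsyuk proved that commutators of fractional powers of the monodromy operators converge to the Stokes operators. We prove such a formula for all $k$ and $n$. It includes the extension he anticipated, and for every equation it gives all $2k$ Stokes operators for an open set of confluences. Some restriction on the confluence is necessary: for the splitting $t^{k+1}-\varepsilon$ with $k\ge2$ and $n\ge4$, there can be Stokes operators that are limits of no word in powers of the monodromy operators. We also give a generic negative answer to Arnold's question on integer words, for all $k$ and $n$, even when the word depends on the parameter.

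## 1. Introduction

### 1.1. Setting

Let $k\ge1$ and $n\ge2$. Consider
$$p_\varepsilon(t)\,z'=A(t,\varepsilon)z,\qquad z\in\mathbb C^n,\qquad p_\varepsilon(t)=\prod_{j=0}^k\bigl(t-\alpha_j(\varepsilon)\bigr).\tag{1}$$
Here $A$ is jointly continuous for $|t|<1$, $\varepsilon\ge0$, and holomorphic in $t$. We assume $A(0,0)=\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, with $\lambda_{ab}:=\lambda_a-\lambda_b\ne0$ for $a\ne b$. We also assume $p_0=t^{k+1}$ and
$$\alpha_j=\rho\,(\zeta_j+o(1)),\qquad \rho=\rho(\varepsilon)\to0^+,$$
with distinct $\zeta_j$. We call $\zeta=(\zeta_j)$ the *shape* of the confluence. Except in Theorem 3, $\varepsilon$ may tend to $0$ along a sequence. Put
$$q(s)=\prod_j(s-\zeta_j),\qquad \tau_j=\frac{2\pi i}{q'(\zeta_j)},\qquad N=\rho^{-k},\qquad u_\phi=-e^{-ik\phi}.$$

Fix $t_0\in(0,1)$. All solution spaces are identified with the space $V$ of initial values at $t_0$. Directions $\phi=\arg t\in\mathbb R$ and sectors are taken on the universal cover, with $\arg t_0=0$.

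We recall the classical theory for $\varepsilon=0$ ([BJL], [S], [G2, §1.2]). A *Stokes direction* of the pair $\{a,b\}$ is a $\phi$ with $\operatorname{Re}\lambda_{ab}u_\phi=0$. For each pair these are spaced by $\pi/k$. A sector is *good* if both it and its closure contain exactly one Stokes direction of each pair.

A good sector carries a *canonical basis* $H(t)W(t)$. Here $W$ is a fixed diagonal solution of the formal normal form, and $H$ is asymptotic to the normalizing series. The basis depends only on the Stokes directions in the sector. The *Stokes operator* of two overlapping good sectors sends the first canonical basis to the second.

For a non-Stokes direction $\phi$, the *$\phi$-order* is the numbering with
$$\operatorname{Re}\lambda_1u_\phi<\dots<\operatorname{Re}\lambda_nu_\phi .$$
Along the ray $t^0_\phi(x)=e^{i\phi}(kx)^{-1/k}$, the $a$-th canonical solution has size $\exp(x\operatorname{Re}\lambda_au_\phi+o(x))$ as $x\to+\infty$. So the span $F_{\phi,a}\subset V$ of the first $a$ canonical solutions is the same for all good sectors containing $\phi$. Stokes matrices are unipotent, and upper triangular in the $\phi$-order for $\phi$ in the overlap.

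### 1.2. Previous results

In 1984 Arnold asked whether elements of the monodromy group of (1) converge to Stokes operators. Ramis independently asked a related question (see [G2]).

Call (1) a *generic polygonal family* if the $\zeta_j$ form a regular polygon centred at $0$ and $\operatorname{Im}(\lambda_{ab}/\zeta_j^k)\ne0$ for all $j$ and $a\ne b$. For these families Glutsyuk [G1] proved that the monodromy eigenbases converge to canonical bases. His paper [G2] contains the following.

* For $k=1$ and any $n$, the commutator $M_1^{-d_1}M_0^{d_0}M_1^{d_1}M_0^{-d_0}$ converges to a Stokes operator if $d_0,d_1>0$ and $d_0+d_1<1$ (Theorem 2.16).
* For $k=n=2$, a version for neighbouring singular points with overlapping sectors is announced without proof. The author expects it to extend to all $k$ and $n$ (§2.3).
* For $k=1$, $n=2$ and a typical equation, every fixed integer word other than a power of the total monodromy diverges (Theorem 4.6).

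Later, Lambert and Rousseau [LR] ($k=1$) and Hurtubise, Lambert and Rousseau [HLR] (all $k$) constructed unfolded Stokes matrices that converge to the classical ones. See also [HR], and [K] for a nonlinear version. These matrices compare specially constructed solution bases and are not given as words in the monodromy operators. To my knowledge, the statements of [G2] have remained the best general results on such words.

### 1.3. Windows

For each $\phi$, the field $\dot s=u_\phi q(s)$ has a unique trajectory $\sigma_\phi(x)$, $0<x<\ell_\phi$, that leaves $\infty$ at time $0$ with asymptotic argument $\phi$. By [DES] and [BD, §2], there are two possibilities.

* $\ell_\phi=\infty$ and $\sigma_\phi$ *lands* at a root $\zeta_j$ that is a sink, that is, $\operatorname{Im}(u_\phi/\tau_j)>0$.
* $\ell_\phi<\infty$ and $\sigma_\phi$ returns to $\infty$. We then call $\phi$ a *saddle direction* and put $h_\phi=\ell_\phi u_\phi$.

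In the second case, the residue theorem shows that $h_\phi\neq0$ is the sum of the $\tau_j$ over the roots to the left of $\sigma_\phi$. So there are finitely many saddle directions modulo $2\pi$. We call the complementary open intervals *windows*. Landing at a sink is stable under perturbation, so the landing point $\zeta_j$ is constant on a window $I$. The sink condition then gives $|I|\le\pi/k$.

A window $I$ determines a loop. For $\phi\in I$, go from $t_0$ along $|t|=t_0$ to the point of $\rho\sigma_\phi$ with argument $\phi+o(1)$. Follow $\rho\sigma_\phi$ towards $\alpha_j$, go once counterclockwise around $\alpha_j$, and return the same way. Let $M_I\in GL(V)$ be the monodromy of (1) along this loop.

A window is *full* if it contains a Stokes direction of every pair. It is then a good sector. We shall see that $M_I$ then has distinct eigenvalues for small $\varepsilon$. For real $d$, let $M_I^d$ have the same eigenlines as $M_I$, with any values of the $d$-th powers of the eigenvalues. Let $M_I^{-d}$ be its inverse.

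Full windows $I<I'$ are *adjacent* if the *gap* $[\sup I,\inf I']$ contains no Stokes direction. They then extend to overlapping good sectors, and so have a Stokes operator.

### 1.4. New results

**Theorem 1.** *Let $k$, $n$ and $\zeta$ be arbitrary. Let $I<I'$ be adjacent full windows with Stokes operator $S$, and let $\tau,\tau'$ be the numbers $\tau_j$ of their landing points. Suppose that $d,d'>0$ and*
$$d\,|\operatorname{Re}\lambda_{ab}\tau|+d'\,|\operatorname{Re}\lambda_{ab}\tau'|<|\operatorname{Re}\lambda_{ab}h_\phi|\tag{2}$$
*for all $a\ne b$ and all saddle directions $\phi$ in the gap. Then*
$$M_{I'}^{-d'}M_I^{d}M_{I'}^{d'}M_I^{-d}\longrightarrow S\qquad(\varepsilon\to0).\tag{3}$$

The finitely many right-hand sides of (2) are positive, so (2) holds for all small $d,d'$. The loops and the exponents depend only on $(\zeta,\Lambda)$.

Call $(\zeta,\Lambda)$ *adapted* if every Stokes direction lies in a full window.

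**Corollary 2.**

**(a)** *Adaptedness is an open condition. When it holds, (3) gives a complete system of $2k$ Stokes operators.*

**(b)** *Let $\zeta_j=e^{i\vartheta}s_j$ with real $s_0>\dots>s_k$, and suppose $\operatorname{Im}(\lambda_{ab}e^{-ik\vartheta})\ne0$ for $a\ne b$. Then $(\zeta,\Lambda)$ is adapted. The windows are the intervals $I_m$ of length $\pi/k$ centred at $\vartheta+m\pi/k$, and $I_{\pm m}$ land at $\zeta_m$ for $0\le m\le k$. For the pairs $(I_m,I_{m+1})$ and $(I_{-m-1},I_{-m})$, $0\le m<k$, condition (2) becomes*
$$d_m|\tau_m|+d_{m+1}|\tau_{m+1}|<|\tau_0+\dots+\tau_m|,\tag{4}$$
*where $d_j$ is the exponent used at $\alpha_j$. This range is sharp: for positive exponents violating (4), formula (3) fails for some family with the given $\zeta$ and $\Lambda$.*

**(c)** *Let $n=2$, or more generally let the $\lambda_a$ lie on a line. Then $(\zeta,\Lambda)$ is adapted if $\operatorname{Re}\lambda_{12}h\ne0$ for every nonzero sum $h=\sum_{j\in J}\tau_j$. For each shape, this excludes only finitely many rotations.*

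**(d)** *In a generic polygonal family, with any $k$ and $n$, the interval of length $\pi/k$ centred at $\arg\zeta_j$ is a full window. Its loop approaches $\alpha_j$ radially. If the good sectors of two neighbouring singular points can be chosen to overlap, then (3) holds for all small $d,d'>0$.*

Part (b) applies to every nonresonant irregular equation. For equally spaced points, (4) reads
$$\frac{k}{k-m}\,d_m+\frac{k}{m+1}\,d_{m+1}<1.$$
For $k=1$, (4) is $d_0+d_1<1$. Passing to subsequences along which the shape converges, we recover Theorem 2.16 of [G2]. Part (d) is the extension anticipated there.

One might hope to obtain the remaining Stokes operators of a polygonal family from longer words. In general this is impossible. Let $p_\varepsilon=t^{k+1}-\varepsilon$, and let $M_0,\dots,M_k$ be the operators of (d). For $d\in\mathbb C$, give $M_j^d$ the eigenvalues $e^{2\pi id\nu}$, where $\nu$ runs over the eigenvalues of the residue at $\alpha_j$. A *word* is a finite product $M_{j_1}^{d_1}\cdots M_{j_l}^{d_l}$ whose indices and exponents do not depend on $\varepsilon$.

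**Theorem 3.** *Let $k\ge2$ and $p_\varepsilon=t^{k+1}-\varepsilon$.*

**(a)** *For every $n\ge4$ there is a generic polygonal family with the following property. For every covering by good sectors, some Stokes operator of the covering is the limit of no word.*

**(b)** *For every $n\ge3$ and every $\Lambda$ in a nonempty open set, there are four generic polygonal families with formal normal form $t^{k+1}z'=\Lambda z$ and the following property. Every covering by good sectors has two consecutive sectors such that no single word converges to their Stokes operator in all four families.*

Thus, for $t^{k+1}-\varepsilon$, words depending only on $\Lambda$ give a complete system of Stokes operators for almost every $\Lambda$ **if and only if $k=1$ or $n=2$**.

Finally we treat integer words. Let $\gamma_0$ be the circle $|t|=t_0$, and let $\mathsf M$ be its monodromy at $\varepsilon=0$. For non-Stokes $\phi$, put $L_\phi=F_{\phi,1}$ and $H_\phi=F_{\phi,n-1}$. Consider two conditions on the limit equation.

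* **(T1)** $L_\phi\not\subset H_\psi$ whenever $|\phi-\psi|\ge\pi/k$.
* **(T2)** The eigenvalues of $\mathsf M$ have distinct moduli, no $H_\phi$ contains an eigenvector of $\mathsf M$, and no $L_\phi$ lies in a proper $\mathsf M$-invariant subspace.

Write $M_\gamma$ for the monodromy of (1) along a loop $\gamma$, and put $\kappa(M)=\|M\|/|\det M|^{1/n}\ge1$.

**Theorem 4.** *Conditions (T1) and (T2) hold for almost all formal monodromies and Stokes matrices. Let $k$, $n$ and $\zeta$ be arbitrary, and suppose that no saddle direction is a Stokes direction. (This excludes finitely many rotations of $\zeta$.)*

**(a)** *Under (T1), $N^{-1}\log\kappa(M_\gamma)$ has a positive limit for every $\gamma\notin\langle\gamma_0\rangle$.*

**(b)** *Under (T1) and (T2), there are $\delta,\varepsilon_1>0$ such that $\kappa(M_\gamma)\ge e^{\delta N}$ for all $0<\varepsilon<\varepsilon_1$ and all $\gamma\notin\langle\gamma_0\rangle$. Every limit in $GL(V)$ of a sequence $M_{\gamma_i}(\varepsilon_i)$ with $\varepsilon_i\to0$ is a power of $\mathsf M$. In particular, it is not a nontrivial Stokes operator.*

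The uniformity in (b) goes beyond [G2] already for $k=1$, $n=2$.

Three ideas are borrowed. Growth flags along trajectories of $p_\varepsilon\partial_t$ are used in [HLR]. The last step of §3 is Glutsyuk's argument [G2, §3.3]. The use of chains of saddle connections in §6 parallels the work of Loftin, Tamburelli and Wolf on cubic differentials [LTW].

## 2. Solutions along separatrices

Let $q_\varepsilon(s)=\prod(s-\alpha_j/\rho)$, so that $q_\varepsilon\to q$. Define $\sigma^\varepsilon_\phi$ from $q_\varepsilon$ as in §1.3, and put
$$t^\varepsilon_\phi(x)=\rho\,\sigma_\phi^\varepsilon(x/N).$$
Along this curve $\int_\infty^t dt/p_\varepsilon=u_\phi x$, and (1) becomes
$$\frac{dz}{dx}=u_\phi A\bigl(t_\phi^\varepsilon(x),\varepsilon\bigr)z.\tag{5}$$

On a fixed neighbourhood of $s=\infty$ there is a coordinate $w=1/s+O(s^{-2})$, continuous in $\varepsilon$, with $ds/q_\varepsilon=d(-w^k/k)$. In this coordinate $\sigma_\phi^\varepsilon$ is $w=(kx)^{1/k}e^{-i\phi}$. Together with continuous dependence of trajectories and stability of sinks, this gives three facts.

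* **(G1)** $t^\varepsilon_\phi(x)\to t^0_\phi(x)$, locally uniformly in $\phi$ and $x>0$.
* **(G2)** Let $y<\ell_{\phi_*}$. For $\phi$ near $\phi_*$ and small $\varepsilon$, the curve $t_\phi^\varepsilon$ is defined on $(0,yN]$, and $|t_\phi^\varepsilon(x)|\le Cx^{-1/k}$ there.
* **(G3)** If $\sigma_\phi$ lands at $\zeta_j$, then for small $\varepsilon$ the curve $t_\phi^\varepsilon$ lands at $\alpha_j$ and defines the same loop. Moreover, $|t_\phi^\varepsilon(x)|\le C(x^{-1/k}+\rho)$ for all $x>0$.

The next lemma is a form of the classical roughness of exponential dichotomies [C].

**Lemma 5.** *Let $D$ be a diagonal matrix whose entries have distinct real parts. There are $\eta,C>0$ with the following property. If $B$ is continuous on $\mathbb R$ and $\|B\|_\infty\le\eta$, then $z'=(D+B)z$ has a fundamental matrix*
$$G(x)\exp\int_0^x(D+\Delta),$$
*where $\Delta$ is diagonal, $\|\Delta(x)\|\le C\|B(x)\|$ and $\|G-\mathbf 1\|_\infty\le\frac12$. The map $B\mapsto G$ commutes with translations and is continuous for locally uniform convergence.*

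*Proof.* Take $G=\mathbf 1+K$ with $K$ off-diagonal, and $\Delta=\operatorname{diag}(BG)$. We need
$$K'=[D,K]+BG-G\operatorname{diag}(BG).$$
The difference of the last two terms is off-diagonal. Let $g=\min_{a\ne b}|\operatorname{Re}(D_a-D_b)|$. For bounded off-diagonal $F$, the equation $K'=[D,K]+F$ has a unique bounded off-diagonal solution $\mathcal GF$, and
$$\|\mathcal GF(x)\|\le C\int e^{-g|x-y|}\|F(y)\|\,dy.$$

For small $\eta$, the map $K\mapsto\mathcal G(BG-G\operatorname{diag}(BG))$ preserves the ball $\|K\|_\infty\le\frac12$. It is a contraction there, both in the sup norm and in the norm $\sup e^{-g|x|/2}\|K(x)\|$. It is also Lipschitz in $B$ for the second norm. On uniformly bounded sets, convergence in that norm is locally uniform convergence. So the fixed point has all the stated properties. ∎

Now let $I$ be a full window landing at $\zeta_j$, and put $\tau=\tau_j$. By the sink condition, $I$ lies in a closed interval of length $\pi/k$ on which $\arg(u_\phi/\tau)$ decreases from $\pi$ to $0$. Since $I$ is full, this closed interval has no Stokes directions outside $I$. Hence:

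**(O)** *The numbers $\operatorname{Re}\lambda_a\tau$ are distinct. They increase in the $\phi$-order for $\phi$ near $\sup I$, and decrease in the $\phi$-order for $\phi$ near $\inf I$.*

Let $\lambda_a^\varepsilon\to\lambda_a$ be the eigenvalues of $A(\alpha_j,\varepsilon)$. The residue at $\alpha_j$ has eigenvalues $\nu_a=\lambda^\varepsilon_a/p_\varepsilon'(\alpha_j)$, and
$$2\pi i\nu_a=N(\lambda_a\tau+o(1)).\tag{6}$$
By (O), the point $\alpha_j$ is nonresonant, and the eigenvalues $e^{2\pi i\nu_a}$ of $M_I$ have distinct moduli. The eigenvectors are the solutions $(t-\alpha_j)^{\nu_a}(v_a+O(t-\alpha_j))$ with $v_a\neq0$. For $\phi\in I$, the $a$-th of them has exponential growth rate $\operatorname{Re}\lambda_a^\varepsilon u_\phi$ along $t^\varepsilon_\phi$.

**Lemma 6.** *Let $\phi$ be neither a Stokes nor a saddle direction, and use the $\phi$-order. For small $\varepsilon\ge0$ there are bases $\Phi_\phi^\varepsilon$ of $V$ with the following properties.*

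1. *$\Phi_\phi^\varepsilon\to\Phi_\phi^0$, and the first $a$ vectors of $\Phi^0_\phi$ span $F_{\phi,a}$.*
2. *For fixed $y>0$, the value of $\Phi_\phi^\varepsilon$ at $t^\varepsilon_\phi(yN)$ is $G\exp\bigl(N(yu_\phi\Lambda+o(1))\bigr)$, where $G^{\pm1}$ are bounded and the $o(1)$ is diagonal.*
3. *If $\phi$ lies in a full window $I$ and $\varepsilon>0$, then the first $a$ vectors of $\Phi_\phi^\varepsilon$ span the sum of the first $a$ eigenlines of $M_I$.*

*Proof.* Write the matrix of (5) as $u_\phi\Lambda+B_\varepsilon(x)$. By (G3), $\|B_\varepsilon(x)\|\le Cx^{-1/k}+o(1)$, uniformly for large $x$. Fix a large $X$, replace $B_\varepsilon$ by the constant $B_\varepsilon(X)$ on $x\le X$, and apply Lemma 5. The resulting fundamental matrix on $[X,\infty)$ defines $\Phi_\phi^\varepsilon$. It converges by (G1) and Lemma 5. Property 2 follows from $\int_0^{yN}\|\Delta\|=o(N)$.

For large $X$, the growth rates of the columns are close to the numbers $\operatorname{Re}\lambda_au_\phi$. So the first $a$ columns span exactly the solutions that are $O(e^{cx})$, where $c=\frac12\operatorname{Re}(\lambda_a+\lambda_{a+1})u_\phi$. Comparing with the growth rates of the canonical solutions and of the eigenvectors gives properties 1 and 3. ∎

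**Lemma 7.** *If $I$ is full, a suitably normalized eigenbasis of $M_I$ converges to the canonical basis of $I$.*

*Proof.* Choose $\phi_-<\phi_+$ in $I$ with all Stokes directions of $I$ strictly between them. Their orders are opposite; use the $\phi_+$-order. By Lemma 6, the $a$-th eigenline is the intersection of two subspaces that converge to $F_{\phi_+,a}$ and $F_{\phi_-,n+1-a}$. These limits are transversal, and they meet in the $a$-th canonical line. ∎

For the windows of Corollary 2(d), Lemma 7 is the theorem of [G1].

## 3. Proof of Theorem 1

Choose $\phi_0\in I$ and $\phi_1\in I'$ so that $[\phi_0,\phi_1]$ contains no Stokes direction. Use the common order on this interval. By (O), both $\operatorname{Re}\lambda_a\tau$ and $-\operatorname{Re}\lambda_a\tau'$ increase with $a$. So does
$$\beta_a=\operatorname{Re}\lambda_a(d\tau-d'\tau').$$
Condition (2) says that
$$\beta_b-\beta_a<\ell_\phi\operatorname{Re}\lambda_{ba}u_\phi\qquad(b>a,\ \phi_0\le\phi\le\phi_1).\tag{7}$$
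For landing directions this is trivial, since $\ell_\phi=\infty$.

Let $\mathcal A$ be the set of bounded families of matrices $(c_{ab}(\varepsilon))$ such that, for some $\delta>0$,
$$c_{ba}=O\bigl(e^{-N(\beta_b-\beta_a+\delta)}\bigr)\qquad\text{for all }b>a.$$
It contains all bounded upper triangular families. It is also closed under products. Indeed, consider a term $c_{be}c'_{ea}$ with $b>a$. If $a<e<b$, multiply the two estimates. If $e\le a$, use the estimate on the first factor. If $e\ge b$, use the estimate on the second.

**Step 1: nearby directions.** We claim that each $\phi_*\in[\phi_0,\phi_1]$ has a neighbourhood in which any two landing directions $\psi,\psi'$ satisfy
$$(\Phi^\varepsilon_\psi)^{-1}\Phi^\varepsilon_{\psi'}\in\mathcal A .$$

By (7), we can choose $y<\ell_{\phi_*}$ with $y\operatorname{Re}\lambda_{ba}u_{\phi_*}>\beta_b-\beta_a$ for all $b>a$. Let $\psi,\psi'$ be near $\phi_*$, and fix a large $X$. By (G2), the points $t^\varepsilon_\phi(x)$, with $\phi$ between $\psi$ and $\psi'$ and $X\le x\le yN$, lie in $|t|<\frac12$. They avoid the singular points.

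This homotopy lets us compute the transition matrix by comparing the two bases along the arc $\phi\mapsto t_\phi^\varepsilon(yN)$. On that arc $dt/p_\varepsilon=yN\,du_\phi$. By Gronwall's inequality, the transport along it has norm at most $\exp(C_0|\psi-\psi'|yN)$, where $C_0$ depends only on $k$ and a bound for $A$.

By Lemma 6(2), the $(b,a)$ entry of the transition matrix therefore has modulus at most
$$\exp\Bigl(N\bigl[-y\operatorname{Re}\lambda_bu_\psi+y\operatorname{Re}\lambda_au_{\psi'}+C_0y|\psi-\psi'|+o(1)\bigr]\Bigr).$$
For $\psi,\psi'$ close enough to $\phi_*$, this is the required estimate. The matrix is bounded by Lemma 6(1). The claim follows.

**Step 2: the eigenbases.** By compactness, $\phi_0$ and $\phi_1$ are joined by a finite chain of landing directions such that Step 1 applies to each consecutive pair. Hence $(\Phi^\varepsilon_{\phi_0})^{-1}\Phi^\varepsilon_{\phi_1}\in\mathcal A$.

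Let $Z$ and $Z'=ZC$ be the convergent eigenbases of $M_I$ and $M_{I'}$ given by Lemma 7. By Lemma 6(3), they differ from $\Phi_{\phi_0}^\varepsilon$ and $\Phi_{\phi_1}^\varepsilon$ by upper triangular matrices with invertible limits. So $C\in\mathcal A$, and by symmetry $C^{-1}\in\mathcal A$. Moreover, $C$ converges to the Stokes matrix, so the diagonal entries of $C^{\pm1}$ tend to $1$.

**Step 3: the commutator.** Let $D$ and $D'$ be the diagonal matrices of $M_I^d$ and $M_{I'}^{d'}$ in the bases $Z$ and $Z'$. In the basis $Z$, the commutator in (3) equals
$$C\cdot(D'^{-1}C^{-1}D')\cdot(D'^{-1}D\,C\,D^{-1}D')\cdot(DC^{-1}D^{-1}).\tag{8}$$
Each bracket has the form $EC^{\pm1}E^{-1}$ with $E\in\{D'^{-1},\,D'^{-1}D,\,D\}$. By (6) and (O), for $b>a$,
$$|E_a/E_b|\to0,\qquad |E_b/E_a|\le e^{N(\beta_b-\beta_a+o(1))}.$$
The first relation makes the entries above the diagonal tend to $0$. The second, together with $C^{\pm1}\in\mathcal A$, does the same below the diagonal. So each bracket tends to $\mathbf 1$, and (8) tends to the Stokes matrix. ∎

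## 4. Proof of Corollary 2

**(a)** For each full window, choose a compact subinterval whose interior contains its Stokes directions. Landing on this subinterval persists under small changes of $q$, and the Stokes directions move continuously with $\Lambda$. This proves openness.

A fixed pair has $2k$ Stokes directions modulo $2\pi$, and each full window contains exactly one of them. So in the adapted case there are $2k$ full windows modulo $2\pi$, and consecutive ones are adjacent.

**(b)** After a rotation, $\vartheta=0$. All $\tau_j$ are then imaginary, so every saddle direction has the form $(m+\frac12)\pi/k$. Windows have length at most $\pi/k$, so all these directions are saddle directions, and the windows are the $I_m$. By hypothesis their endpoints are not Stokes directions. Hence they are all full.

The function
$$U(s)=\operatorname{Re}\int_\infty^s\frac{ds}{q}=\sum_j\frac{\log|s-s_j|}{q'(s_j)}$$
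is single-valued. It is strictly monotone on each component of $\mathbb R\setminus\{s_j\}$. So it has no zero on the two unbounded components, and at most one zero on each of the $k$ bounded ones.

For $0\le m<k$, the curve $\sigma_{(m+1/2)\pi/k}$ starts in the upper half-plane and lies in $\{U=0\}$. It must meet $\mathbb R$, because its period is nonzero. It crosses $\mathbb R$ vertically and, by symmetry, returns to $\infty$ along its mirror image. These $k$ curves are distinct trajectories of $\pm iq$, so they are disjoint. By planarity, the $m$-th one crosses $(s_{m+1},s_m)$. Thus
$$h_{\pm(m+1/2)\pi/k}\in\{\pm(\tau_0+\dots+\tau_m)\}.$$

The $k$ curves cut the plane into $k+1$ regions, each containing one root. For $\phi$ in a window, $U\ne0$ along $\sigma_\phi$, so $\sigma_\phi$ stays in one region. Hence $I_{\pm m}$ land at $s_m$. Dividing (2) by $|\operatorname{Im}\lambda_{ab}|$ gives (4). Sharpness is proved in §5.2.

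**(c)** All pairs have the same Stokes directions. By hypothesis none of these is a saddle direction. So each lies in a window, and that window is full.

**(d)** By rotation and scaling, we may take $q=s^{k+1}-1$ and consider the root $1$. Let $T(s)=\int_{+\infty}^sds/q$ for $s>1$. The function $w=e^{(k+1)T}$ is a holomorphic coordinate at $s=1$, and it maps $[1,\infty)$ increasingly onto $[0,1)$. Write its inverse as $s=1+f(w)$. Then $f'(0)>0$ and
$$(k+1)(wf'-f)=\sum_{m=2}^{k+1}\binom{k+1}{m}f^m.$$
By induction, all Taylor coefficients of $f$ are nonnegative. Since $f$ continues analytically along $[0,1)$, Pringsheim's theorem shows that it is holomorphic in $|w|<1$.

So $s$ is a holomorphic function of $T$ on $\operatorname{Re}T<0$. For $|\phi|<\pi/2k$, the curve $\sigma_\phi$ is the image of the ray $T=u_\phi x$, and it lands at $1$. This interval of directions has length $\pi/k$, so it is a window. The curve $\sigma_0$ is radial. Genericity says that the endpoints are not Stokes directions, so the window is full.

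A good sector containing this window has no further Stokes directions. So if the sectors of two neighbours overlap, their windows are adjacent, and Theorem 1 applies. ∎

## 5. Sharpness and the proof of Theorem 3

### 5.1. Triangular systems

Take $\alpha_j=\rho\zeta_j$ and
$$A=\Lambda+\sum_{(a,b)\in R}g_{ab}(t)E_{ab},\qquad g_{ab}\in\operatorname{span}(t,\dots,t^k).\tag{9}$$
Here the $E_{ab}$ are matrix units, and no first index of a pair in $R$ is also a second index. Put $T=\int_\infty^tdt/p_\varepsilon$. The matrix
$$\Bigl(\mathbf 1+\sum_{(a,b)\in R} y_{ab}E_{ab}\Bigr)e^{\Lambda T}\tag{10}$$
is a fundamental matrix whenever each $y=y_{ab}$ solves
$$p_\varepsilon y'=\mu y+g,\qquad \mu=\lambda_{ab},\quad g=g_{ab}.\tag{11}$$

First let $\varepsilon=0$. Call $\phi$ a *singular direction of $\mu$* if $k\phi\equiv\arg\mu \pmod{2\pi}$. To each interval between consecutive singular directions attach the solution
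$$y=e^{\mu T}\int_0^te^{-\mu T}g\,dT,$$
where the path leaves $0$ along the bisector of the interval. This is the classical sectorial solution. It has the formal asymptotic expansion on the open interval enlarged by $\pi/2k$ on both sides. The canonical basis of a good sector is (10), where $y_{ab}$ is attached to the interval containing the sector's Stokes direction for $\{a,b\}$.

Across a singular direction, $y$ changes by a constant times $e^{\mu T}$. We call this constant the *multiplier*. For $g=t^m$, the substitution $w=-\mu T$ and Hankel's formula give the multiplier
$$\pm\frac{2\pi i\,t_*^m}{\mu\,\Gamma(m/k)},$$
where $t_*$ is the root of $kt^k=\mu$ in that direction. By Vandermonde's determinant, the $k$ multipliers can be prescribed freely. **We choose each $g$ so that its $k$ multipliers are linearly independent over $\mathbb Q$.**

Now let $\varepsilon>0$, and let a full window land at $\zeta_j$. By nonresonance, (11) has a unique solution $y_j$ holomorphic at $\alpha_j$. With these solutions, (10) is an eigenbasis $Z_j$, and the matrix of eigenvalues is $e^{N\tau_j\Lambda}$. The diagonal entries of (10) converge as $\varepsilon\to0$. So, by Lemma 7, $Z_j$ converges to the canonical basis.

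### 5.2. Sharpness of (4)

Take $\vartheta=0$ and the pair $(I_m,I_{m+1})$. The mirror pair is treated in the same way. Let $h=h_{(m+1/2)\pi/k}$, and take $R=\{(a,b)\}$ with $\operatorname{Re}\mu h>0$.

In the upper and lower half-planes, write $y_{m+1}-y_m=c^\pm e^{\mu T}$, with $T(\infty)=0$ in each. Continuing along the saddle connection gives $c^+=c^-e^{-N\mu h}$.

The function $e^{\mu T}$ of the limit equation decays at the common endpoint of $I_{-m-1}$ and $I_{-m}$. So $c^-$ tends, up to sign, to a multiplier, which is nonzero. In particular $c^+\to0$, and $S=\mathbf 1$. By (8), the commutator is
$$\mathbf 1+c^-e^{-N\mu h}\bigl(1-e^{Nd_m\mu\tau_m}\bigr)\bigl(1-e^{-Nd_{m+1}\mu\tau_{m+1}}\bigr)E_{ab}.$$
Other branches of the powers only multiply the two exponentials in brackets by numbers of modulus $1$. By (O), $\tau_m$ and $-\tau_{m+1}$ are positive multiples of $h$. So if (4) fails, the coefficient of $E_{ab}$ does not tend to $0$. ∎

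### 5.3. Proof of Theorem 3

We use four numbers $\mu=\lambda_{ab}$ that form a square centred at $0$.

* For (a), take $(\lambda_1,\dots,\lambda_4)=\omega(1,-1,i,-i)$ and $R=\{1,2\}\times\{3,4\}$.
* For (b), take $(\lambda_1,\lambda_2,\lambda_3)=\omega(1,i,0)$. Use four systems (9), in which $R$ consists of the single pair $(1,3)$, $(2,3)$, $(3,1)$ or $(3,2)$.

Choose $\omega\neq0$ and the remaining eigenvalues so that the families are generic. The same argument treats both cases.

**Step 1: an exact relation.** Let $\Sigma_j$ be the open sector between the rays through $\alpha_j=\rho e^{2\pi ij/(k+1)}$ and $\alpha_{j+1}$, with indices modulo $k+1$. In $\Sigma_j$ write
$$y_{j+1}-y_j=c^\mu_je^{\mu T},\qquad T(\infty)=0 .$$
Integrating along the bisector of $\Sigma_j$ gives $T(0)=Nv_j$, where
$$v_j=e^{(2j+1)\pi i/(k+1)}\int_0^\infty\frac{dx}{1+x^{k+1}} .$$
Each $y_j$ is single-valued on the plane slit along the outward rays from the other singular points. Summing the differences at $t=0$, we get
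$$\sum_{j=0}^kc^\mu_je^{N\mu v_j}=0.\tag{12}$$

Let $r(\mu)$ be the index that maximizes $\operatorname{Re}\mu v_j$. It is unique by genericity. A direction $\phi$ in $\Sigma_j$ is singular for $\mu$ exactly when
$$\arg(\mu v_j)=k\Bigl(\phi-\frac{2\pi j}{k+1}\Bigr)+\frac{\pi}{k+1}.\tag{13}$$
The right side increases from $\frac\pi{k+1}$ to $2\pi-\frac\pi{k+1}$ across $\Sigma_j$. So $\Sigma_j$ contains one singular direction of $\mu$ if $j\ne r(\mu)$, and none if $j=r(\mu)$. Hence the numbers $c^\mu_j$ with $j\ne r(\mu)$ converge to the $k$ multipliers, which we denote by $\hat c^\mu_j$.

**Step 2: the entries of a word.** In the basis $Z_0$ we have
$$M_j^d=P_je^{dN\tau_j\Lambda}P_j^{-1},\qquad P_j=\mathbf 1+\sum_{(a,b)\in R}(c^\mu_0+\dots+c^\mu_{j-1})E_{ab}.$$
So a word has the form $(\mathbf 1+\sum w_\mu E_{ab})e^{Nh\Lambda}$ for some $h\in\mathbb C$, where
$$w_\mu=\sum_{j=0}^kc_j^\mu\sum_{x\in\mathbb C}f_j(x)e^{N\mu x}.$$
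The functions $f_j:\mathbb C\to\mathbb Z$ have finite support. They depend only on the word, and not on $\mu$ or $g$.

Eliminate $c_r^\mu$, where $r=r(\mu)$, using (12). This gives
$$w_\mu=\sum_xb_xe^{N\mu x},\qquad b_x=\sum_{j\ne r}f^\mu_j(x)c_j^\mu,\qquad f_j^\mu(x)=f_j(x)-f_r(x+v_r-v_j).$$
By rational independence, $b_x$ has a nonzero limit unless all the $f_j^\mu(x)$ vanish.

Suppose from now on that the word converges to a Stokes operator, in all four families in case (b). Then $e^{Nh\Lambda}\to\mathbf 1$, and $w_\mu$ converges to the corresponding entry $S_\mu$ of that operator. We claim that
$$f_j^\mu(x)=0\quad\text{if }x\ne0\text{ and }\operatorname{Re}\mu x\ge0.\tag{14}$$

Suppose not. Let $m\ge0$ be the largest value of $\operatorname{Re}\mu x$ over the $x\ne0$ at which some $f_j^\mu$ is nonzero. Then $e^{-mN}(w_\mu-b_0)$ converges as $N\to\infty$ through the reals, and it differs by $o(1)$ from a nonzero trigonometric polynomial in $N$. If $m>0$, the limit is $0$. If $m=0$, the polynomial has no constant term. Both cases are impossible, which proves (14). It follows that
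$$S_\mu=\sum_{j\ne r(\mu)}f^\mu_j(0)\,\hat c^\mu_j.\tag{15}$$

**Step 3: neighbouring multipliers have equal coefficients.** Consider the singular directions of our four numbers that lie in $\Sigma_j$. Let two consecutive ones belong to $\mu$ and $\mu'$. We show that
$$f_j^\mu(0)=f_j^{\mu'}(0).\tag{16}$$
Put $r=r(\mu)$ and $r'=r(\mu')$. Both differ from $j$. By definition,
$$f_j^\mu(0)-f_j^{\mu'}(0)=f^\mu_{r'}(v_{r'}-v_j)=-f^{\mu'}_r(v_r-v_j).$$
By (14), it suffices to prove that
$$\operatorname{Re}\mu(v_{r'}-v_j)\ge0\quad\text{or}\quad\operatorname{Re}\mu'(v_r-v_j)\ge0.\tag{17}$$

Let $\theta,\theta',\chi,\chi'\in(0,2\pi)$ be the arguments of $\mu v_j$, $\mu'v_j$, $v_j/v_r$, $v_j/v_{r'}$. By (13), $\theta'=\theta+\pi/2$. By the definition of $r$ and $r'$, both $|\chi-\theta|$ and $|\chi'-\theta'|$ are less than $\pi/(k+1)$. For $k\ge3$ this gives $\chi'-\chi<\pi$. The same bound holds for $k=2$, because then $\chi,\chi'\in\{2\pi/3,4\pi/3\}$. Hence
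$$(\theta'-\theta)+\tfrac12(\chi'-\chi)<\pi.\tag{18}$$

We use the identity $\cos(\theta-\chi)-\cos\theta=2\sin(\chi/2)\sin(\theta-\chi/2)$. Since $\operatorname{Re}\mu(v_r-v_j)>0$, it gives $0<\theta-\chi/2<\pi$. Likewise $0<\theta'-\chi'/2<\pi$. Therefore
$$\theta-\chi'/2<\pi,\qquad \theta'-\chi/2>0.$$
If (17) fails, the same identity shows that both these angles have negative sine. Then $\theta-\chi'/2<0$ and $\theta'-\chi/2>\pi$, contradicting (18). This proves (16).

In case (b), the argument persists under small changes of $\Lambda$. The four numbers remain two opposite pairs, the indices $r(\mu)$ do not change, and (18) is a strict inequality.

**Step 4: conclusion.** There are $4k$ singular directions modulo $2\pi$, and $4k>2(k+1)$ because $k\ge2$. So some $\Sigma_j$ contains three consecutive ones. They belong to numbers $\mu,\mu',-\mu$. By (16), every word that converges to a Stokes operator satisfies
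$$f^\mu_j(0)=f_j^{-\mu}(0).\tag{19}$$

Take any covering by good sectors. Two overlapping sectors contain equal or consecutive Stokes directions of a given pair. So their sectorial solutions of (11) either coincide or differ by the jump across one singular direction. Over a full turn, each singular direction is crossed.

Choose two consecutive sectors that cross the singular direction of $\mu$ in $\Sigma_j$, modulo $2\pi$. For their Stokes operator, $S_\mu=\pm\hat c_j^\mu\ne0$. The function $e^{\mu T}$ decays on their overlap, so $e^{-\mu T}$ grows there, and $S_{-\mu}=0$.

If a word converged to this operator, (15) and rational independence would give $f_j^\mu(0)=\pm1$ and $f_j^{-\mu}(0)=0$. This contradicts (19). ∎

## 6. Proof of Theorem 4

### 6.1. A normal form for loops

For a saddle direction $\phi\in[0,2\pi)$, let $\phi^*\in[0,2\pi)$ be the direction in which $\sigma_\phi$ returns to $\infty$. It is again a saddle direction, and $u_{\phi^*}=-u_\phi$. Let $g_\phi$ be the loop that follows $|t|=t_0$ from argument $0$ to $\phi$, then follows $\rho\sigma_\phi$, and then follows $|t|=t_0$ from argument $\phi^*$ back to $0$.

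**Lemma 8.** *Every loop $\gamma\notin\langle\gamma_0\rangle$ is homotopic to a product $\gamma_0^{m_0}g_{\phi_1}\gamma_0^{m_1}\cdots g_{\phi_l}\gamma_0^{m_l}$ with $l\ge1$ and*
$$|\phi_{i+1}+2\pi m_i-\phi_i^*|\ge\pi/k\qquad(1\le i<l).\tag{20}$$

*Proof.* The flat metric $|ds/q|$ has a cylindrical end at each $\zeta_j$, and total angle $2\pi k$ at $\infty$. Triangulate this surface by Euclidean triangles of finitely many isometry types, with $\infty$ as a vertex. The metric completion of the universal cover of $\mathbb C\setminus\{\zeta_j\}$ is then a connected Euclidean simplicial complex with finitely many isometry types of cells. By Bridson's theorem [BH, Theorem I.7.19], any two points of such a complex are joined by a shortest path.

The added points lie over $\infty$, are uniformly separated, and correspond to the cosets of $\langle\gamma_0\rangle$. Join the points corresponding to $\langle\gamma_0\rangle$ and $\gamma\langle\gamma_0\rangle$ by a shortest path. It consists of $l\ge1$ straight segments between added points, and these are lifts of curves $\sigma_{\phi_i}$. This gives the product.

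The flat angle at the $i$-th intermediate point is $k|\phi_{i+1}+2\pi m_i-\phi_i^*|$. It is at least $\pi$, since otherwise the corner could be cut. ∎

### 6.2. Monodromy along a saddle connection

**Lemma 9.** *Let $\phi$ be a saddle direction that is not a Stokes direction. Then*
$$M_{g_\phi}=\Theta_\phi\,(v_\phi\xi_\phi+o(1)),$$
*where $v_\phi$ is a unit vector spanning $L_{\phi^*}$ and $\xi_\phi$ is a unit covector with kernel $H_\phi$. The scalar $\Theta_\phi$ satisfies*
$$\frac{|\Theta_\phi|}{|\det M_{g_\phi}|^{1/n}}=e^{N(\delta_\phi+o(1))},\qquad \delta_\phi=\max_a\operatorname{Re}\Bigl[h_\phi\bigl(\lambda_a-\tfrac1n\operatorname{tr}\Lambda\bigr)\Bigr]>0 .$$

*Proof.* We first check that the saddle connection persists. Write
$$\int_{\sigma_\phi}\frac{ds}{q_\varepsilon}=\ell_\varepsilon u_{\phi_\varepsilon},\qquad \ell_\varepsilon\to\ell_\phi,\quad\phi_\varepsilon\to\phi .$$
The curve $\sigma^\varepsilon_{\phi_\varepsilon}$ follows $\sigma_\phi$ until it re-enters the coordinate neighbourhood of $\infty$. There $-w^k/k=u_{\phi_\varepsilon}(x-\ell_\varepsilon)$. So it reaches $\infty$ at time $\ell_\varepsilon$, in a direction tending to $\phi^*$. Thus (G1) and (G2) apply from both ends.

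Use the $\phi$-order. Fix a large $X$ and put $X'=\ell_\varepsilon N-X$. On $[X,X']$, write the matrix of (5) along $t^\varepsilon_{\phi_\varepsilon}$ as $u_\phi\Lambda+B_\varepsilon$. Extend $B_\varepsilon$ to $\mathbb R$ by constants. By Lemma 5, the transport from $X$ to $X'$ is
$$G(X')\exp\bigl(N(h_\phi\Lambda+o(1))\bigr)G(X)^{-1},$$
where the $o(1)$ is diagonal. After division by the largest exponential, this is $G(X')E_{nn}G(X)^{-1}+o(1)$.

Both $B_\varepsilon(\cdot)$ and $B_\varepsilon(\ell_\varepsilon N+\cdot)$ converge locally uniformly. The limits describe the limit equation along the ray $\phi$ and, backwards, along the ray $\phi^*$. So $G(X)$ and $G(X')$ converge.

As in Lemma 6, the first $n-1$ columns of $\lim G(X)$ are values of solutions spanning $H_\phi$. The last column of $\lim G(X')$ is the value of a solution with the smallest growth rate along the ray $\phi^*$, and this solution spans $L_{\phi^*}$. The transports between $t_0$ and the two endpoints converge. The lemma follows. ∎

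### 6.3. Divergence

Put $Q=M_{\gamma_0}$, so that $Q\to\mathsf M$. For $\gamma$ as in Lemma 8,
$$M_\gamma=Q^{m_l}M_{g_{\phi_l}}\cdots Q^{m_1}M_{g_{\phi_1}}Q^{m_0}.$$
Write $v_i,\xi_i,\Theta_i$ for the data of $\phi_i$. Since $\mathsf M^{-m}H_\phi=H_{\phi+2\pi m}$, conditions (20) and (T1) give
$$\xi_{i+1}\mathsf M^{m_i}v_i\ne0\qquad(1\le i<l).\tag{21}$$
So for fixed $\gamma$, the operator $M_\gamma/\prod\Theta_i$ has a nonzero limit. Hence
$$N^{-1}\log\kappa(M_\gamma)\to\sum_i\delta_{\phi_i}>0 .$$
This proves (a).

Now assume (T2) as well. Let $|m|$ be large and $\varepsilon$ small. Up to a scalar of modulus one, $Q^m/\|Q^m\|$ is close to a normalized eigenprojector of $\mathsf M$, for the eigenvalue of largest or smallest modulus. By (T2), each eigenprojector $\Pi$ satisfies $\xi_\psi\Pi v_\phi\ne0$ for the finitely many saddle directions $\phi,\psi\in[0,2\pi)$. For the remaining finitely many $m$, use (21) and the invertibility of $\mathsf M$.

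We obtain $c\in(0,1]$, independent of $\gamma$ and of small $\varepsilon$, such that the operators $\hat Q_i=Q^{m_i}/\|Q^{m_i}\|$ satisfy
$$\|\xi_1\hat Q_0\|\ge c,\qquad|\xi_{i+1}\hat Q_iv_i|\ge c\quad(1\le i<l),\qquad\|\hat Q_lv_l\|\ge c .\tag{22}$$

Suppose that $\|z\|\le2$ and $|\xi_{i+1}\hat Q_iz|\ge c/2$. By Lemma 9, for $\varepsilon$ below a bound independent of $\gamma$,
$$\Theta_{i+1}^{-1}M_{g_{\phi_{i+1}}}\hat Q_iz=(\xi_{i+1}\hat Q_iz)\,z',\qquad\|z'-v_{i+1}\|\le c/2 .$$
By (22), $z'$ satisfies the same hypothesis at the next step. After the last step, $\|\hat Q_lz'\|\ge c/2$. Starting from a unit vector $z$ with $|\xi_1\hat Q_0z|\ge c$, we get
$$\|M_\gamma\|\ge(c/2)^{l+1}\prod_{i=1}^l|\Theta_i|\prod_{i=0}^l\|Q^{m_i}\|.$$
Divide by $|\det M_\gamma|^{1/n}$ and use $\kappa(Q^m)\ge1$. With $\delta=\frac12\min_\phi\delta_\phi$, this gives $\kappa(M_\gamma)\ge e^{\delta Nl}$ for small $\varepsilon$, uniformly in $\gamma$.

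A sequence of monodromy operators converging in $GL(V)$ has bounded $\kappa$. So it eventually consists of powers $Q^m$. The exponents are bounded, because the eigenvalues of $\mathsf M$ have distinct moduli. Hence the limit is some $\mathsf M^m$, which is unipotent only for $m=0$. This proves (b).

### 6.4. Genericity of (T1) and (T2)

Fix a non-Stokes direction $\psi$ and use the $\psi$-order. Let $Z_m$ be the canonical basis on a small neighbourhood of $[\psi+(m-1)\pi/k,\ \psi+m\pi/k]$, and write $Z_{m+1}=Z_mC_m$. Then $C_m$ is lower unitriangular for odd $m$ and upper unitriangular for even $m$. The matrix $C_{m+2k}$ is conjugate to $C_m$ by the formal monodromy $\hat M$.

The matrices $\hat M,C_1,\dots,C_{2k}$ are free coordinates on the space of Stokes data, and a change of $\psi$ is an algebraic change of coordinates [BJL], [S]. The spaces $L_\phi$ and $H_\phi$ are constant between Stokes directions. So (T1) and (T2) consist of countably many conditions, and it suffices to show that each fails on a null set.

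*Condition (T1).* Let $\phi\ge\psi+\pi/k$. The line $L_\phi$ is spanned by some column $a$ of some $Z_m$ with $m\ge2$. So $L_\phi\not\subset H_\psi$ means
$$(C_1\cdots C_{m-1})_{na}\ne0 .$$
This entry is a regular function of the data. It is positive when $\hat M=\mathbf 1$ and all the free Stokes entries are positive, because the last row of $C_1$ is then positive. So its zero set is null. For $\phi\le\psi-\pi/k$, argue in the same way with $C_{-1}^{-1},C_{-2}^{-1},\dots$.

*Condition (T2).* If $C_2=\dots=C_{2k}=\mathbf 1$, the matrix of $\mathsf M$ in the basis $Z_1$ is $\hat MC_1^{-1}$. This can be any invertible lower triangular matrix.

For a lower Jordan block, the first basis vector and the last coordinate covector are cyclic. The former spans $L_\psi$, and the latter has kernel $H_\psi$. Cyclicity is the nonvanishing of a determinant, so both are cyclic off a null set. This gives the last two requirements of (T2).

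Finally, the set where two eigenvalues $e_a,e_b$ of $\mathsf M$ have equal moduli is semialgebraic. If it were not null, it would have interior. Some locally holomorphic ratio $e_a/e_b$ would then equal a constant $\omega$ on an open set. The regular function $\prod_{a\ne b}(e_a-\omega e_b)$ would vanish identically, and the triangular examples show that it does not. ∎

## References

[BJL] W. Balser, W. B. Jurkat, D. A. Lutz, *Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations*, J. Math. Anal. Appl. 71 (1979).

[BD] B. Branner, K. Dias, *Classification of complex polynomial vector fields in one complex variable*, J. Difference Equ. Appl. 16 (2010); arXiv:0905.2293.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[C] W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Math. 629, Springer, 1978.

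[DES] A. Douady, F. Estrada, P. Sentenac, *Champs de vecteurs polynomiaux sur $\mathbb C$*, manuscript, 2005.

[G1] A. Glutsyuk, *Stokes operators via limit monodromy of generic perturbation*, J. Dynam. Control Systems 5 (1999).

[G2] A. Glutsyuk, *On the monodromy group of confluent linear equations*, Mosc. Math. J. 5 (2005), 67–90. Numbering follows arXiv:math/0304243.

[HLR] J. Hurtubise, C. Lambert, C. Rousseau, *Complete system of analytic invariants for unfolded differential linear systems with an irregular singularity of Poincaré rank k*, Mosc. Math. J. 14 (2014).

[HR] J. Hurtubise, C. Rousseau, *Moduli space for generic unfolded differential linear systems*, Adv. Math. 307 (2017); arXiv:1508.06616.

[K] M. Klimeš, *Stokes phenomenon and confluence in non-autonomous Hamiltonian systems*, arXiv:1709.09078.

[LR] C. Lambert, C. Rousseau, *Complete system of analytic invariants for unfolded differential linear systems with an irregular singularity of Poincaré rank 1*, Mosc. Math. J. 12 (2012); arXiv:1105.2269.

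[LTW] J. Loftin, A. Tamburelli, M. Wolf, *Limits of cubic differentials and buildings*, arXiv:2208.07532.

[S] Y. Sibuya, *Stokes phenomena*, Bull. Amer. Math. Soc. 83 (1977).
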